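\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\sub}{\varrho}

\title[A Jewett--Krieger theorem for substitutions]{A Jewett--Krieger theorem, and universality, for primitive substitutions on compact alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{substitutions, infinite alphabets, unique ergodicity, self-induced systems, self-similar flows}
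\subjclass[2020]{37B10, 37A05, 37A20, 52C23}

\begin{abstract}
We determine which measure-preserving systems are generated by primitive, recognisable substitutions on compact alphabets. An aperiodic ergodic transformation is isomorphic to a uniquely ergodic subshift of this kind if and only if it is isomorphic to one of its proper induced maps. Likewise, for \(\lambda>2\), an ergodic flow is isomorphic to a uniquely ergodic substitution tiling flow with inflation factor \(\lambda\) if and only if it is isomorphic to its own rescaling by \(\lambda\). Thus uniquely ergodic substitutions with natural length functions realise every irrational rotation, horocycle flows, the Bernoulli shift of infinite entropy, and pure point spectrum with transcendental inflation factor. Without unique ergodicity there is no restriction at all: we construct one primitive, recognisable substitution on the one-point compactification of the natural numbers whose invariant measures realise every aperiodic ergodic transformation.
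\end{abstract}

\maketitle

\section{Introduction}

Primitive substitutions on finite alphabets generate a small and rigid class of dynamical systems. They are uniquely ergodic, have zero entropy and are never mixing \cite{DK78}. Their self-similar tiling flows have non-trivial eigenvalues only when the inflation factor is a Pisot number \cite{Sol97}. A guiding question for continuous substitutions on compact alphabets has been how much of this picture survives.

Durand, Ormes and Petite \cite{DOP18} identified the self-induced minimal Cantor systems with the aperiodic subshifts of primitive, recognisable substitutions on zero-dimensional alphabets. They also gave an example that has infinite entropy and is not uniquely ergodic. Ma\~nibo, Rust and Walton \cite{MRW25} showed that strong power convergence of the normalised substitution operator \(T\) yields unique ergodicity and a natural length function (NLF). Frettl\"oh, Garber and Ma\~nibo \cite{FGM24} found such substitutions with any inflation factor \(\lambda>2\). Recently, Walton \cite{Wal26} proved that strong power convergence is equivalent to unique ergodicity together with a NLF, and that both can fail for a primitive substitution on \(\N_\infty=\N_0\cup\{\infty\}\).

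These results give criteria and examples, but do not say which measure-preserving systems actually arise. In this paper we answer that question. By an \textbf{ergodic system} we mean an invertible, ergodic, measure-preserving map \(S\) of a non-atomic standard probability space. It is \textbf{self-induced} if it is isomorphic to its first return map \(S_A\) on some set \(A\) of measure strictly between \(0\) and \(1\). A recognisable substitution with uniquely ergodic subshift is easily seen to have this property. Our first result is that there is no other obstruction.

\begin{theorem}\label{thm:main}
For an ergodic system \(S\), the following are equivalent:
\begin{enumerate}
\item \(S\) is self-induced;
\item \(S\) is isomorphic to a uniquely ergodic minimal Cantor system that is conjugate to its first return map on a proper clopen subset;
\item \(S\) is isomorphic to a uniquely ergodic subshift generated by a primitive, recognisable substitution on a compact metrisable alphabet.
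\end{enumerate}
The alphabet in (3) may be taken to be a Cantor set.
\end{theorem}

There is an equally complete answer in the geometric setting. A measure-preserving flow \((\varphi_t)\) is \textbf{\(\lambda\)-self-similar} if there is a measure-preserving automorphism \(\Phi\), a \textbf{self-similarity}, with \(\Phi\varphi_t=\varphi_{\lambda t}\Phi\) for all \(t\).

\begin{theorem}\label{thm:flows}
Let \(\lambda>2\). For an ergodic flow on a non-atomic standard probability space, the following are equivalent:
\begin{enumerate}
\item the flow is \(\lambda\)-self-similar;
\item the flow is isomorphic to the tiling flow of a primitive, recognisable substitution on a compact metrisable alphabet, with \(T\) strongly power convergent and inflation factor \(\lambda\).
\end{enumerate}
In this case we may also arrange that the alphabet is a Cantor set, that a given self-similarity corresponds to the inflation map, and that the subshift is isomorphic to any given ergodic system over which the flow is a special flow.
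\end{theorem}

A flow that is \(\lambda\)-self-similar for some \(\lambda\in(1,2]\) is covered by passing to a power of \(\Phi\). The theorem shows that the restrictions on entropy, mixing and eigenvalues all disappear, even for the well-behaved substitutions characterised in \cite{MRW25,Wal26}.

\begin{corollary}\label{cor:examples}
Let \(\lambda>2\). Among the substitutions in Theorem \ref{thm:flows}(2), there are ones for which:
\begin{enumerate}
\item the tiling flow has pure point spectrum, with eigenvalue group \(\Z[\lambda,\lambda^{-1}]\);
\item the tiling flow is isomorphic to the horocycle flow of a given compact hyperbolic surface, and so is mixing;
\item the subshift is isomorphic to a given loosely Bernoulli system of zero entropy, such as an irrational rotation or an ergodic system of finite rank;
\item the subshift is isomorphic to the Bernoulli shift of infinite entropy.
\end{enumerate}
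Moreover, any given ergodic system is a measurable factor of such a subshift, for all but countably many \(\lambda>2\).
\end{corollary}

When unique ergodicity is dropped, even self-induction is lost. This happens already on the alphabet of Walton's counterexample.

\begin{theorem}\label{thm:universal}
There is a primitive, recognisable substitution on \(\N_\infty\), with subshift \(X\), such that every ergodic system is isomorphic to \((X,\sigma,\nu)\) for some invariant probability measure \(\nu\).
\end{theorem}

Weiss \cite{Wei89} constructed a minimal subshift over \(\N_\infty\) with this universal property. The point of Theorem \ref{thm:universal} is that such a subshift can be generated by a substitution.

Theorems \ref{thm:main} and \ref{thm:flows} are self-similar versions of the Jewett--Krieger Theorem \cite{Jew70,Kri72} and its analogue for flows \cite{DE74}. Those theorems give uniquely ergodic models, but leave the self-similarity discontinuous. Models for group actions, as in \cite{Wei85}, do not suffice either: we need uniqueness among all measures invariant under the flow alone. The nearest result that we know of is Rosenthal's \cite{Ros89}, for commuting ergodic transformations. In our case the flow and the self-similarity generate a geometry of exponential growth, and in Theorem \ref{thm:main} this geometry must itself be altered during the construction.

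We follow the classical plan of building an algebra of sets with uniform frequencies \cite{HR73}, by overwriting badly distributed regions with copies of a well distributed one. The main step, Lemma \ref{lem:repair}, shows that uniformity along the flow can be enforced by local rules whose violations can always be repaired locally. This is in the spirit of the use of strongly irreducible subshifts in \cite{FT17,FSZ22}. Our covering argument adapts the almost disjoint families of Ornstein and Weiss \cite{OW87}. The final passage from a Cantor system to a substitution follows \cite{DOP18}.

Section \ref{sec:prereqs} fixes notation and proves the easy implications. Section \ref{sec:straight} puts Theorems \ref{thm:main} and \ref{thm:flows} in a common setting, and Section \ref{sec:uniform} contains the main construction. The two theorems and their corollary are deduced in Section \ref{sec:substitution}. Section \ref{sec:universal}, which can be read independently, proves Theorem \ref{thm:universal}.

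\section{Prerequisites and notation}\label{sec:prereqs}

We write \(x=y\pm\epsilon\) for \(|x-y|\leq\epsilon\), \(\#w\) for the length of a word, and \(\|\cdot\|\) for the maximum norm on \(\R^2\) and the associated supremum norm.

\subsection{Compact alphabet substitutions}
Our terminology follows \cite{MRW25,Wal26}. An \textbf{alphabet} \(\A\) is a compact metrisable space, and a \textbf{substitution} is a continuous map \(\sub\colon\A\to\bigsqcup_{n\geq1}\A^n\). A word is \textbf{legal} if it is a limit of subwords of \textbf{superwords} \(\sub^n(a)\). The subshift \(X\subseteq\A^\Z\) consists of the sequences whose finite subwords are all legal, and \(\sigma\) is the left shift. We assume \(X\neq\emptyset\).

We call \(\sub\) \textbf{primitive} if each non-empty open set contains a letter of \(\sub^n(a)\) for some \(n\) and all \(a\in\A\). Then \(X\) is minimal and uses every letter. We call \(\sub\) \textbf{recognisable} if each element of \(X\) equals \(\sigma^j\sub(w)\) for exactly one pair with \(w\in X\) and \(0\leq j<\#\sub(w_0)\).

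The \textbf{substitution operator} on \(C(\A)\) is \((Mf)(a)=\sum_b f(b)\), summed over the letters of \(\sub(a)\) with multiplicity. Its spectral radius is \(r\), and \(T=M/r\). A \textbf{natural length function} is a continuous, non-zero \(\ell\geq0\) with \(M\ell=\lambda\ell\) for some \(\lambda\), the \textbf{inflation factor}. For primitive \(\sub\), such an \(\ell\) is strictly positive and \(\lambda=r\) \cite[Theorem 4.26]{MRW25}. The \textbf{tiling flow} is then the special flow over \((X,\sigma)\) with roof \(w\mapsto\ell(w_0)\), and its \textbf{inflation map} is \((w,t)\mapsto(\sub(w),\lambda t)\).

\begin{theorem}[{\cite{MRW25}, \cite[Theorem 1.1]{Wal26}}]\label{thm:SPC}
For primitive \(\sub\), the sequence \(T^nf\) converges uniformly for every \(f\in C(\A)\) (that is, \(T\) is \textbf{strongly power convergent}) if and only if \(\sub\) has a NLF and \(X\) is uniquely ergodic.
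\end{theorem}

\subsection{Flows and cross-sections}
For a free Borel flow on a standard probability space \((\Omega,\mu)\), we write \(\omega+t\) for \(\varphi_t\omega\). If \(\omega'=\omega+t\), we write \(\omega'-\omega=t\). Lebesgue measure on orbits is denoted \(|\cdot|\).

A \textbf{cross-section} is a Borel set meeting each orbit in a locally finite set that is unbounded in both directions. It carries a canonical measure, whose product with Lebesgue measure is \(\mu\). A subset of a cross-section is null exactly when the union of its orbits is \(\mu\)-null. A Borel bijection between cross-sections that keeps each point on its orbit preserves the canonical measures.

We freely discard invariant null sets. In particular, isomorphisms of flows may be taken to be equivariant everywhere \cite[Appendix B]{Zim84}. We also use that a locally finite Borel graph can be partitioned into countably many Borel independent sets \cite{KST99}.

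\subsection{Necessary conditions}
In the setting of Theorem \ref{thm:main}(2), let \(U\) be the clopen set. The return map on \(U\) is uniquely ergodic, so the conjugacy takes the invariant measure to its normalised restriction to \(U\). By minimality, \(U\) has measure strictly between \(0\) and \(1\). Thus (2) implies (1).

In the setting of (3), recognisability makes \(\sub\) a conjugacy from \(\sigma\) to its return map on the clopen set \(\sub(X)\). This set is proper, because some letter has an image of length at least two. So (3) implies (1) in the same way.

In the setting of Theorem \ref{thm:flows}(2), the tiling flow is uniquely ergodic by Theorem \ref{thm:SPC}. The inflation map is a homeomorphism by recognisability, and it rescales time by \(\lambda\). It therefore preserves the unique invariant measure, and (1) follows.

\section{Straightening the self-similarity}\label{sec:straight}

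We treat the remaining implications together, starting from one of two situations.

\emph{The self-induced case.} Let \(\psi_*\) be an isomorphism from \((Y_*,S)\) to \((A,S_A)\), where \(A\) has measure \(1/\lambda<1\). Replacing \(\psi_*\) by a power, assume \(\lambda>2\). Let \(\Omega\) be the special flow over \(S\) with roof \(1\), and let \(n_A\) be the return time to \(A\). For \(y\in Y_*\) and \(0\leq t<1\), put
\[
\Phi_*(y+t)=\psi_*y+t\,n_A(\psi_*y),\qquad \theta_*(y+t)=t \bmod 1 .
\]

\emph{The self-similar case.} Let \(\Phi_*\) be a self-similarity of the flow \(\Omega\), with ratio \(\lambda>2\). A periodic ergodic flow is not self-similar, so the flow is free. Represent it as a special flow over an ergodic system \((Y_*,S)\), the given one if there is one, with roof \(\tau_*\). Rescale time so that \(\tau_*\) has mean one; this is undone at the end by rescaling the NLF. Put \(\theta_*(y+t)=t/\tau_*(y) \bmod 1\) for \(0\leq t<\tau_*(y)\).

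In both cases, after discarding a null set, \(\Phi_*\) is a Borel bijection of \(\Omega\) which maps each orbit onto an orbit by an increasing homeomorphism. Both \(\Phi_*\) and its inverse preserve the class of invariant null sets. On each orbit, \(\theta_*\colon\Omega\to\R/\Z\) lifts to an increasing homeomorphism of \(\R\), and \(Y_*=\theta_*^{-1}(0)\). Let \(\Delta_*(\omega,t)\in\R^2\) be the pair of increments of \(\Phi_*\) and of this lift, from \(\omega\) to \(\omega+t\). By the Ergodic Theorem and Kac's Formula, we may assume that, for all \(\omega\),
\begin{equation}\label{eq:mean}
\Delta_*(\omega,t)/t\to(\lambda,1)\quad\text{as }t\to\infty .
\end{equation}

\begin{definition}
A \textbf{frame} is a Borel map \(g=(g^1,g^2)\colon\Omega\to\R^2\) that is continuous along orbits. In the self-similar case we also require \(g^1=0\). We put
\[
\Phi_g\omega=\Phi_*\omega+g^1(\omega),\qquad \theta_g=\theta_*+g^2,\qquad \Delta_g(\omega,t)=\Delta_*(\omega,t)+g(\omega+t)-g(\omega).
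\]
The frame is \textbf{\(\eta\)-straight} if \(\|\Delta_g(\omega,t)-t(\lambda,1)\|\leq\eta|t|\) for all \(\omega\) and \(t\).
\end{definition}

Fix an integer \(\Lambda\geq\lambda+1\), and fix \(\eta_0\in(0,\frac12)\) with
\begin{equation}\label{eq:eta0}
\frac{\lambda-\eta_0}{1+\eta_0}\geq\frac{2}{1-\eta_0}.
\end{equation}
If \(g\) is \(\eta_0\)-straight, then \(\Phi_g\) is a bijection that expands lengths along orbits by factors between \(2\) and \(\Lambda\). The next lemma is a relative of Kochergin's theorem on cohomology to continuous functions \cite{Koc76}.

\begin{lemma}\label{lem:straight}
Let \(\eta_0>\eta_1>\cdots>0\). After discarding a null set, there are \(\eta_n\)-straight frames \(g^{(n)}\), for \(n\geq0\), such that each \(g^{(n)}-g^{(n-1)}\) is bounded.
\end{lemma}

\begin{proof}
Let \(u(\omega,t)\) be one coordinate of \(\Delta_*(\omega,t)-t(\lambda,1)\). If \(u=0\), take this coordinate of every frame to be zero. Otherwise, say that \(p\colon\Omega\to\R\) has \emph{modulus} \(m(t)\) if \(|u(\omega,t)+p(\omega+t)-p(\omega)|\leq m(t)\) for all \(\omega\) and \(t\geq0\). The functions with a given modulus are closed under maxima, minima and adding constants.

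Fix \(n\). By \eqref{eq:mean}, for some \(t_0\), a positive measure set of \(y\in Y_*\) satisfies \(|u(y,t)|\leq\eta_nt\) for all \(t\geq t_0\). This set has a subset of positive measure whose return times \(t_y\) under the flow are at least \(t_0\). By ergodicity, that subset is a cross-section. For \(y\) in it and \(0\leq t\leq t_y\), put
\[
p_n(y+t)=(t/t_y)\,u(y,t_y)-u(y,t).
\]
Then \(p_n\) has modulus \(\eta_nt\).

Let \(U_0=p_0\). Choose \(b_n\) with \(\mu(|U_{n-1}-p_n|>b_n)<2^{-n}\), and let \(U_n\) be the median of \(p_n-b_n\), \(U_{n-1}\) and \(p_n+b_n\). Every \(U_j\) has modulus \(\eta_0t\). Also \(U_n\) has modulus \(2b_n+\eta_nt\), and hence so does every \(U_j\) with \(j\geq n\). By Borel--Cantelli, \(U_j\) converges almost everywhere. By equicontinuity it converges on the whole of almost every orbit, to a function \(U\) with all of these moduli.

For \(s>0\), replace \(U\) by
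\[
\omega\mapsto\frac1s\int_0^s\big(u(\omega,t)+U(\omega+t)\big)\,dt .
\]
Along an orbit, this replaces \(t\mapsto u(\omega,t)+U(\omega+t)\) by its moving average. So the new function has modulus \((2b_{n+1}/s+\eta_{n+1})t\), which is at most \(\eta_nt\) for large \(s\). It differs from \(U\) by at most \(\eta_0s\). We take it as the relevant coordinate of \(g^{(n)}\).
\end{proof}

If \(\Phi_*^i\) preserves an orbit for some \(i>0\), then the expanding map \(\Phi_{g^{(0)}}^i\) has exactly one fixed point on that orbit. The union of such orbits has a Borel transversal, so is null by Poincar\'e recurrence, and we discard it. The orbits of the points \(\Phi_*^i\omega\), \(i\in\Z\), are then distinct. We call their union the \textbf{leaf} of \(\omega\). Whenever we discard a null set of orbits, we discard their whole leaves.

\section{Uniform convergence of local observables}\label{sec:uniform}

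\subsection{Local observables}
Let \(g\) be an \(\eta_0\)-straight frame and \(N>0\). A \textbf{chain} is a finite sequence of moves \(x\mapsto\Phi_g^{\pm1}x\), each of cost \(1\), and \(x\mapsto x+t\), each of cost \(|t|/N\). The infimal cost of chains defines a metric \(d_{g,N}\) on each leaf. Balls and neighbourhoods are always open. Note that
\begin{equation}\label{eq:ball}
d_{g,N}(\omega,\omega')<R\ \implies\ \omega'=\Phi_g^i\omega+t\ \text{ with }\ |i|<R,\ |t|\leq R\Lambda^RN .
\end{equation}

A \textbf{label} is a Borel function \(f\colon\Omega\to\{0,1\}\). A \textbf{translation} is a bijection \(h\) between two leaves which commutes with the flow, and for which \(h\Phi_*x\) and \(\Phi_*hx\) always share an orbit. Let \(\xi\) and \(\xi'\) be corresponding lists of frames, labels and subsets of \(\Omega\). We say that \(h\) \textbf{matches} \(\xi\) with \(\xi'\) on \(V\) if, for all \(x\in V\) and all corresponding entries,
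\[
\Phi_{g'}hx=h\Phi_gx,\qquad\theta_{g'}(hx)=\theta_g(x),\qquad f'(hx)=f(x),\qquad hx\in C'\iff x\in C .
\]
Suppose \(g\) belongs to \(\xi\). A quantity or statement depending on \((\xi,\omega)\) has \textbf{range} \(R\) for \(d_{g,N}\) if it is the same at \((\xi,\omega)\) and \((\xi',h\omega)\) whenever \(h\) matches \(\xi\) with \(\xi'\) on the \(R\)-ball about \(\omega\). Such an \(h\) carries each chain of cost less than \(R\) from \(\omega\) to the chain with the same moves from \(h\omega\). Hence anything that can be read off along these chains has range \(R\).

An \textbf{observable} \(F\) assigns a Borel function \(\Omega\to[0,1]\) to each \(\eta_0\)-straight frame \(g\) and sequence of labels. We require it to depend on finitely many of the labels, and to have finite range for \(d_{g,1}\). The aim of this section is the following.

\begin{proposition}\label{prop:uniform}
Let \(F_1,F_2,\ldots\) be observables and \(E_1,E_2,\ldots\) Borel subsets of \(\Omega\). After discarding a null set, there are an \(\eta_0\)-straight frame \(g\) and labels \(f_n\), with \(\mu(f_n\neq1_{E_n})\leq2^{1-n}\), for which each time-average
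\[
\frac1t\int_0^tF_m(\omega+s)\,ds
\]
converges to a constant as \(t\to\infty\), uniformly in \(\omega\).
\end{proposition}

By inserting zero observables, we assume that \(F_m\) has range \(m\) and uses only the labels \(f_1,\ldots,f_m\).

\subsection{Configurations and their rules}
Put \(R_0=N_0=1\) and \(\delta_0=0\). The constants of \textbf{stage} \(n\geq1\) are
\begin{gather*}
k=18R_{n-1}+2n+2,\qquad K=144(k+1)n^2,\qquad W=k\Lambda^{4K},\qquad L=4KW\Lambda^{3K},\\
R_n=10L,\qquad\delta_n=\eta_{n-1}/4,\qquad\eta_n=\delta_n/(4L).
\end{gather*}
We omit the index \(n\) when the stage is understood. We have \(\eta_n+2\delta_n\leq\eta_{n-1}\) and
\begin{equation}\label{eq:distortion}
\Big(\frac{\lambda+\eta_n}{\lambda-\eta_n}\Big)^{3K}\leq e^{6K\eta_n}\leq2 .
\end{equation}
Stage \(n\) also has \textbf{targets} \(a_{1,n},\ldots,a_{n,n}\in[0,1]\) and a \textbf{scale} \(N_n\), which are chosen in Section \ref{sec:induction}. The scale will satisfy
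\begin{equation}\label{eq:scales}
N_n\geq N_{n-1},\qquad\delta_nN_n\geq2\delta_{n-1}N_{n-1}.
\end{equation}
It is important that the constants above do not depend on the scales.

\begin{definition}
An \textbf{\(n\)-configuration} is a list \(\xi=(g_0,\ldots,g_n;f_1,\ldots,f_n;C_1,\ldots,C_n)\). Here \(g_j\) is an \(\eta_j\)-straight frame, \(\|g_j-g_{j-1}\|\leq\delta_jN_j\), each \(f_j\) is a label, and each \(C_j\) is a Borel set of \textbf{centres} that is locally finite on orbits.
\end{definition}

Observables are always evaluated using \(g_0\) and the labels. The other entries are auxiliary. Write \(d_j=d_{g_j,N_j}\). By \eqref{eq:scales}, we have \(\|g_j-g_n\|\leq2\delta_nN_n\leq N_n\). So a move by \(\Phi_{g_j}^{\pm1}\) costs at most \(2\) in \(d_n\), and
\begin{equation}\label{eq:metrics}
d_n\leq2d_j\quad\text{for all }j\leq n.
\end{equation}

At stage \(n\), write \(\Phi=\Phi_{g_n}\) and \(C=C_n\), and let \(V(\cdot,s)\) denote the \(s\)-neighbourhood for \(d_n\). For \(c\in\Omega\), define an interval, a \textbf{core} and a \textbf{diamond} by
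\begin{gather*}
I(c)=c+[-KWN,KWN),\qquad Q(c)=\bigcup_{|i|\leq K}\Phi^iI(c),\\
D(c)=\{\Phi^i(c+xWN)\mid i\in\Z,\ |i|-2K\leq x<2K-|i|\}.
\end{gather*}
Then \(Q(c)\subseteq D(c)\subseteq V(c,L)\). A diamond meets each orbit in at most one interval, called a \textbf{row}. We use diamonds because their boundaries are spread over many orbits, so that no single orbit sees much boundary.

A point \(\omega\) is \textbf{\(s\)-interior} if it lies in \(D(c)\) for some \(c\in C\), and every \(D(c)\) with \(c\in C\) either contains or misses \(V(\omega,s)\). It is \textbf{good} if
\[
\frac1N\int_0^NF_m(\omega+t)\,dt=a_{m,n}\pm\frac1n\quad\text{for all }m\leq n.
\]
By \eqref{eq:metrics}, goodness depends only on \(g_0\) and the labels on \(V(\omega,2n+1)\).

The \textbf{rules of stage \(n\)} at a point \(\omega\) are the following.
\begin{enumerate}
\item[(R1)] Let \(c_1,\ldots,c_q\in C\) be distinct. Let \(i_1,\ldots,i_q\in[-3K,3K]\) be integers that differ pairwise by at most \(K\), with \(\Phi^{i_p}c_p\in\omega+[-2LN,2LN]\). Then
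\[
\sum_p|\Phi^{i_p}I(c_p)|\leq2n\,\Big|\bigcup_p\Phi^{i_p}I(c_p)\Big|.
\]
\item[(R2)] The cores \(Q(c)\), \(c\in C\), cover all but at most a proportion \(1/n\) of \(I(\omega)\).
\item[(R3)] If \(\omega\) is \(k\)-interior, then it is good.
\end{enumerate}
Each rule can be checked along chains of cost less than \(4L\) from \(\omega\), so has range \(R_n\) for \(d_n\). An \(n\)-configuration is \textbf{valid} if the rules of all stages \(j\leq n\) hold everywhere.

All sets constructed below are Borel. Indeed, we quantify only over points of locally finite sets, where the Lusin--Novikov Theorem applies, and over chains, where rational moves suffice. For this reason we take neighbourhoods of general Borel sets only when they are open along orbits.

\begin{lemma}\label{lem:density}
If (R1) and (R2) hold everywhere, then the points that are not \(k\)-interior occupy at most a proportion \(2/n\) of any orbit interval of length \(2LN\). If (R3) also holds everywhere, then for \(m\leq n\) the average of \(F_m\) over any such interval is \(a_{m,n}\pm4/n\).
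\end{lemma}

\begin{proof}
Let \(J=\omega+[-LN,LN)\). It is a disjoint union of intervals of the form \(I(\omega')\). So, by (R2), at most a proportion \(1/n\) of \(J\) lies in no diamond.

Let \(\partial D(c)\) be the set of points whose \(k\)-ball meets both \(D(c)\) and its complement. Use coordinates \((i,x)\mapsto\Phi^i(c+xWN)\) on the leaf of \(c\). A point of \(\partial D(c)\) has \(|i|\leq2K+k\leq3K\). Along a chain of cost less than \(k\) from it, \(i\) changes by at most \(k\), and \(x\) by at most \(k\Lambda^{4K}/W=1\). Hence the point satisfies
\[
|i|+|x|=2K\pm(k+1).
\]
In particular \(|x|\leq4K\), so the point is within flow time \(LN\) of \(\Phi^ic\). For fixed \(i\), these values of \(x\) have measure at most \(4(k+1)\), while those for \(\Phi^iI(c)\) have measure \(2K\). By \eqref{eq:distortion}, the part of \(\partial D(c)\) on the orbit of \(\Phi^ic\) therefore has length at most
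\[
\frac{4(k+1)}{K}\,|\Phi^iI(c)|.
\]

If this part meets \(J\), then \(\Phi^ic\in\omega+[-2LN,2LN]\) and \(\Phi^iI(c)\subseteq\omega+[-3LN,3LN]\). Split \([-3K,3K]\) into six ranges of length \(K\), and apply (R1) to each. This gives
\[
\Big|J\cap\bigcup_{c\in C}\partial D(c)\Big|\leq\frac{4(k+1)}K\cdot6\cdot2n\cdot6LN=\frac{|J|}n,
\]
which proves the first claim.

With (R3), the average over \(J\) of \(\omega'\mapsto\frac1N\int_0^NF_m(\omega'+t)\,dt\) is thus \(a_{m,n}\pm3/n\). It differs from the average of \(F_m\) over \(J\) by at most \(1/L\leq1/n\).
\end{proof}

\begin{lemma}\label{lem:greedy}
Let \(C\) be a Borel set satisfying (R1) everywhere. Then \(C\) can be enlarged to a Borel set satisfying (R1) and (R2) everywhere, by adding only points at which (R2) fails for \(C\).
\end{lemma}

\begin{proof}
On each cross-section \(Y_*+q\), \(q\in\Q\), the relation \(d_n<2R_n\) defines a locally finite Borel graph, by \eqref{eq:ball}. So there are Borel sets \(P_1,P_2,\ldots\), each \(2R_n\)-separated, whose union is dense in every orbit. At step \(j\), add all points of \(P_j\) at which (R2) currently fails.

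This preserves (R1). A list as in (R1) contains at most one point \(c\) added at step \(j\), say with exponent \(i\). More than a proportion \(1/n\) of \(I(c)\) misses the earlier cores. Since the exponents differ by at most \(K\), the image of this part under \(\Phi^i\) misses the other intervals of the list. By \eqref{eq:distortion}, the image has length at least \(|\Phi^iI(c)|/(2n)\). So the inequality for the list follows from that for the list without \(c\).

The union over all steps satisfies (R1), and is therefore locally finite on orbits. It satisfies (R2) at each point of each \(P_j\), because \(I(c)\subseteq Q(c)\). The uncovered proportion of \(I(\omega)\) is continuous along orbits, so (R2) holds everywhere.
\end{proof}

\subsection{Repairing configurations}
We call stage \(n\) \textbf{prepared} once its scale and targets have been chosen, subject to \eqref{eq:scales}, together with a \textbf{model}. A model consists of an \(n\)-configuration \(\hat\xi\) and a point \(\hat c\) such that:
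\begin{enumerate}
\item[(M1)] \(\hat\xi\) satisfies the rules of all stages \(j<n\) everywhere;
\item[(M2)] \(\|\hat g_n-\hat g_{n-1}\|+1\leq\delta_nN_n/2\);
\item[(M3)] in \(\hat\xi\), every point of \(V(\hat c,R_n)\) is good.
\end{enumerate}

\begin{lemma}\label{lem:repair}
Suppose that stages \(1,\ldots,n\) are prepared. Let \(\xi\) be an \(n\)-configuration satisfying the rules of these stages outside a Borel set \(B\) that is open along orbits. Then there is a valid \(n\)-configuration which has the same frame \(g_n\) and agrees with \(\xi\) outside \(V(B,8R_n)\).
\end{lemma}

\begin{proof}
We use induction on \(n\). There are no rules when \(n=0\), so let \(n\geq1\) and \(R=R_n\). We refer to the entries other than \(g_n\) and \(C_n\) as the \emph{lower data}.

\emph{Step 1: choosing centres.} Delete the points of \(C_n\) in \(V(B,R)\). Then (R1) holds everywhere: it is vacuous on \(B\), and elsewhere it is inherited by subsets. Rule (R2) still holds outside \(V(B,2R)\). Lemma \ref{lem:greedy} gives a set \(C'\) which satisfies (R1) and (R2) everywhere and agrees with \(C_n\) outside \(V(B,2R)\). We replace \(C_n\) by \(C'\). From now on, diamonds and interior points refer to \(C'\).

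Call a diamond \emph{active} if its centre lies in \(V(B,5R)\). Points of inactive diamonds are at distance at least \(4R\) from \(B\).

\emph{Step 2: copying the model.} Fix a Borel linear order on \(\Omega\). Assign each point covered by active diamonds to the one with least centre, among the finitely many that contain it. For an active centre \(c\), put \(c_i=\Phi^ic\) and \(\hat c_i=\Phi_{\hat g_n}^i\hat c\). Let \(h_c\) be the translation \(c_i+t\mapsto\hat c_i+t\). Points of \(D(c)\) have \(|i|<2K\) and \(|t|\leq LN\), so
\begin{equation}\label{eq:into model}
h_c(D(c))\subseteq V(\hat c,R),
\end{equation}
where the ball is taken in the model.

At a point \(x=c_i+t\) assigned to \(D(c)\), replace the labels, and membership of \(C_1,\ldots,C_{n-1}\), by those of \(\hat\xi\) at \(h_cx\). For \(j<n\), replace \(g_j(x)\) by
\begin{equation}\label{eq:copy}
g_n(x)+(\hat g_j-\hat g_n)(h_cx)+\Delta_{\hat g_n}(\hat c_i,t)-\Delta_{g_n}(c_i,t)+(0,\beta_i),
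\end{equation}
where \(\beta_i\in[0,1)\) represents \(\theta_{\hat g_n}(\hat c_i)-\theta_{g_n}(c_i)\). Substituting into the definitions, the new frames satisfy
\[
\Phi_{g_j}x=c_{i+1}+(\Phi_{\hat g_j}h_cx-\hat c_{i+1}),\qquad\theta_{g_j}(x)=\theta_{\hat g_j}(h_cx).
\]
So \(h_c\) matches the new lower data with that of the model at \(x\). On an interval of points assigned to \(D(c)\), the increments \(\Delta_{g_j}\) and the differences \(g_j-g_{j-1}\), for \(j<n\), are those of the model. They therefore obey the required bounds. Also, by (M2),
\[
\|g_{n-1}(x)-g_n(x)\|\leq\|\hat g_{n-1}-\hat g_n\|+2\eta_nLN+1\leq\delta_nN .
\]

The new frames may jump at the endpoints \(z\) of rows of active diamonds. Call the components, along orbits, of the union of the intervals \(z+(-N,N)\) the \emph{seams}. A seam has length at least \(2N\). It contains no \(k\)-interior point, so it is bounded by Lemma \ref{lem:density}. On each seam and for each \(j<n\), redefine \(g_j-g_n\) by linear interpolation between its values at the two ends.

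The frames are now continuous along orbits, and all bounds on \(g_j-g_{j-1}\) persist by convexity. Since \(\|g_j-g_n\|\leq2\delta_nN\), the interpolation has slope at most \(2\delta_n\). So \(g_j\) is \((\eta_n+2\delta_n)\)-straight on seams, and hence \(\eta_j\)-straight everywhere. In the self-similar case, the first coordinate of \eqref{eq:copy} is zero, and interpolation keeps it so. We thus have an \(n\)-configuration \(\xi'\), equal to \(\xi\) outside \(V(B,6R)\).

If \(s>1\) and \(\omega\) is \(s\)-interior, then \(V(\omega,s)\) contains no endpoint of a row, so \(V(\omega,s-1)\) meets no seam. Hence one of the following holds.
\begin{enumerate}
\item[(a)] The point \(\omega\) is assigned to an active diamond \(D(c)\), and \(h_c\) matches the lower data of \(\xi'\) with that of \(\hat\xi\) on \(V(\omega,s-1)\).
\item[(b)] The point \(\omega\) is at distance at least \(4R\) from \(B\), and the lower data of \(\xi'\) and \(\xi\) agree on \(V(\omega,s-1)\).
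\end{enumerate}

\emph{Step 3: repairing the earlier stages.} Put \(s=2R_{n-1}+1\). Let \(B'\) be the set of points of \(V(B,7R)\) that are not \(s\)-interior. This set is open along orbits: a point fails to be \(s\)-interior exactly when its \(s\)-ball meets both some diamond and its complement, or meets no diamond at all, and in either case nearby points on its orbit also fail.

By \eqref{eq:metrics}, the rules of stages \(j<n\) at \(\omega\) depend only on the lower data on \(V(\omega,s-1)\). They hold for \(\xi'\) at \(s\)-interior points, by (M1) in case (a) and because \(\omega\notin B\) in case (b). They also hold outside \(V(B,7R)\), where nothing nearby has changed. So they hold outside \(B'\).

Apply the induction hypothesis to \(B'\) and the \((n-1)\)-configuration contained in \(\xi'\). This keeps \(g_{n-1}\). Retaining the entries of \(\xi'\) with index \(n\), we obtain an \(n\)-configuration \(\xi''\) which satisfies the rules of all stages \(j<n\). By \eqref{eq:metrics}, it agrees with \(\xi'\) outside \(V(B',16R_{n-1})\), and hence with \(\xi\) outside \(V(B,8R)\). Rules (R1) and (R2) of stage \(n\) involve only \(g_n\) and \(C'\), so they still hold.

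It remains to check (R3). Let \(\omega\) be \(k\)-interior. Every point of \(V(\omega,k-s)\) is \(s\)-interior, and \(k-s-16R_{n-1}=2n+1\). So \(\xi''\) and \(\xi'\) agree on \(V(\omega,2n+1)\), and it suffices to show that \(\omega\) is good for \(\xi'\). Apply the alternatives (a) and (b) with \(k\) in place of \(s\). In case (a), \(\omega\) is good by \eqref{eq:into model} and (M3). In case (b), \(C'\) agrees with the original \(C_n\) on \(V(\omega,R)\), so \(\omega\) was already \(k\)-interior for \(\xi\). Since \(\omega\notin B\), it was good for \(\xi\), and so it is good for \(\xi'\).
\end{proof}

\subsection{Proof of Proposition \ref{prop:uniform}}\label{sec:induction}
Take the frames \(g^{(n)}\) of Lemma \ref{lem:straight}. Starting with \(\xi_0=(g^{(0)})\), we prepare the stages in turn, and construct valid \(n\)-configurations \(\xi_n\) whose last frame is \(g^{(n)}\).

Given \(\xi_{n-1}\), adjoin the frame \(g_n=g^{(n)}\) and the label \(f_n=1_{E_n}\). This determines the functions \(F_1,\ldots,F_n\), and we let \(a_{m,n}=\int F_m\,d\mu\). For a trial scale \(N\), let \(B_N\) be the set of points that are not good. It is Borel and open along orbits.

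By the Ergodic Theorem, at every point \(x\) of almost every leaf,
\[
\int_0^t\big(F_m(x+s)-a_{m,n}\big)\,ds=o(|t|)\quad\text{as }|t|\to\infty .
\]
So, for any fixed \(b\), the interval \(x+[-bN,bN]\) misses \(B_N\) once \(N\) is large. By \eqref{eq:ball}, almost every \(\omega\) therefore lies outside \(V(B_N,8R_n+2n)\) for all large \(N\). Choose \(N_n=N\) so large that \eqref{eq:scales} holds, that \(\|g^{(n)}-g^{(n-1)}\|+1\leq\delta_nN/2\), and that
\begin{equation}\label{eq:small}
\mu\big(V(B_N,8R_n+2n)\big)<2^{-n}.
\end{equation}

Adjoin the set \(C_n\) obtained by applying Lemma \ref{lem:greedy} to the empty set. The resulting \(n\)-configuration \(\hat\xi\), with any point \(\hat c\) outside the set in \eqref{eq:small}, is a model. So stage \(n\) is prepared. Moreover, \(\hat\xi\) satisfies all rules outside \(B_N\). Let \(\xi_n\) be its repair, given by Lemma \ref{lem:repair}.

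By \eqref{eq:small} and Borel--Cantelli, for almost every \(\omega\) and all large \(n\), the repair at stage \(n\) changes nothing on \(V(\omega,2n)\). This set contains the \(d_0\)-ball of radius \(n\) about \(\omega\). Thus each \(d_0\)-ball of fixed radius about \(\omega\) is eventually independent of \(n\), as are the values on it of \(g_0\) and of each label. These limiting balls exhaust the leaf of \(\omega\).

So, on almost every leaf, we obtain a limiting \(\eta_0\)-straight frame \(g\) and limiting labels \(f_m\). At each point, the value of \(F_m\) for \(\xi_n\) is eventually equal to its value for the limit. By \eqref{eq:small}, we have \(\mu(f_m\neq1_{E_m})\leq\sum_{n\geq m}2^{-n}=2^{1-m}\).

Finally, let \(j\geq m\). Every \(\xi_n\) with \(n\geq j\) satisfies the rules of stage \(j\). By Lemma \ref{lem:density}, the average of \(F_m\) for \(\xi_n\), over any interval of length \(2L_jN_j\), is \(a_{m,j}\pm4/j\). By dominated convergence the same holds for the limit. Its average over every sufficiently long interval is then \(a_{m,j}\pm5/j\). As \(j\) is arbitrary, the time-averages converge uniformly to a constant. \qed

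\section{Construction of the substitution}\label{sec:substitution}

\subsection{The self-induced Cantor system}
For an \(\eta_0\)-straight frame \(g\), let \(Y=\theta_g^{-1}(0)\). This is a cross-section, whose return time \(\tau\) satisfies
\[
\tfrac12<\frac1{1+\eta_0}\leq\tau\leq\frac1{1-\eta_0}<2 .
\]
For \(y\in Y_*\), let \(t(y)\) be the unique \(t\) with \(\Delta_*^2(y,t)+g^2(y+t)=0\), where the superscript denotes the second coordinate. On each orbit, \(y\mapsto y+t(y)\) sends the point where a lift of \(\theta_*\) takes a given integer value to the point where the corresponding lift of \(\theta_g\) does. It is thus an order-preserving Borel bijection from \(Y_*\) to \(Y\). So the return map of \(Y\) is isomorphic to the given system. We denote it by \(S\) too, and its invariant probability measure by \(\nu\).

Let \(\psi y\) be the first point of \(Y\) in \(\Phi_gy+[0,\infty)\), and put \(e(y)=\psi y-\Phi_gy\in[0,2)\). Let \(\kappa(y)\) be the number of points of \(Y\) in \([\Phi_gy,\Phi_gSy)\). Then \(\kappa\) is bounded, \(\kappa\geq2\) by \eqref{eq:eta0}, and
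\begin{equation}\label{eq:induced}
\psi Sy=S^{\kappa(y)}\psi y .
\end{equation}
Thus \(\psi\) is injective and conjugates \(S\) to its return map on \(\psi Y\), with \(\kappa(y)\) the return time of \(\psi y\). Since \(\psi\) permutes orbits as \(\Phi_*\) does, images and preimages of null sets under \(\psi\) are null.

Given labels \(f_n\), put \(u_n(y)=2\int_0^{1/2}f_n(y+t)\,dt\). Consider the countably many formal expressions built from the subsets
\[
\{\tau<q\},\qquad\{e<q\},\qquad\{u_n<q\}\qquad(q\in\Q,\ n\in\N)
\]
of \(Y\), using complements, finite unions, and images and preimages under \(S\) and \(\psi\). For any frame and labels, an expression defines a set \(E\subseteq Y\). The maps \(S\) and \(\psi\) move points a \(d_{g,1}\)-distance at most \(3\). So, by induction on the expression, membership of \(E\) has finite range, and
\[
F_E(\omega)=\tfrac12\,\#\big(E\cap(\omega+[0,1))\big)
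\]
is an observable.

Apply Proposition \ref{prop:uniform} to these observables, with a sequence \((E_n)\) that lists a countable dense subset of the measure algebra of \(\Omega\), each member infinitely often. Fix the resulting frame and labels. Let \(\mathcal B\) be the countable algebra of subsets of \(Y\) defined by the expressions. It has the following two properties.

First, each \(E\in\mathcal B\), including \(Y\) itself, has a uniform density along orbits of the flow. Hence \(\frac1m\sum_{j<m}1_E(S^jy)\) converges uniformly in \(y\), necessarily to \(\nu(E)\).

Second, \(\mathcal B\) generates the measure algebra of \(Y\). Indeed, for Borel \(G\subseteq Y\), a subsequence of the labels converges in \(L^1(\mu)\) to the indicator of \(G+[0,\frac12)\). Along this subsequence, \(u_n\to1_G\) in \(L^1(\nu)\).

Let \(Z\) be the Stone space of \(\mathcal B\) modulo null sets. This algebra is countable and atomless, so \(Z\) is a Cantor set. The measure \(\nu\) defines a measure of full support on \(Z\). The natural map \(Y\to Z\), defined off the null members of \(\mathcal B\), is an isomorphism of measure spaces with dense image.

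By Stone duality, \(S\) becomes a homeomorphism of \(Z\). The endomorphism \(E\mapsto\psi^{-1}E\) is onto, and its kernel consists of the sets disjoint from \(\psi Y\). So \(\psi\) becomes a homeomorphism of \(Z\) onto a clopen subset. The level sets of \(\kappa\) lie in \(\mathcal B\), while \(\tau\) and \(e\) are uniform limits of \(\mathcal B\)-simple functions. All three thus become continuous functions on \(Z\), and \eqref{eq:induced} holds on \(Z\) by density.

Time-averages of indicators of clopen sets converge uniformly on a dense subset of \(Z\), and hence on \(Z\). So \((Z,S)\) is uniquely ergodic. It is minimal because its invariant measure has full support. By \eqref{eq:induced}, it is conjugate to its return map on \(\psi Z\), which is a proper subset since \(\kappa\geq2\).

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have just shown that (1) implies (2). For (3), take \(\A=Z\) and define the continuous substitution
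\[
\sub(z)=(\psi z)\,(S\psi z)\cdots(S^{\kappa(z)-1}\psi z).
\]
By \eqref{eq:induced}, it sends orbit segments of \(S\) to orbit segments. In particular, \(\sub^n(z)\) is an orbit segment of length at least \(2^n\), so minimality of \(S\) gives primitivity.

All legal words are orbit segments. So \(X\) is a non-empty closed invariant subset of \(\{(S^iz)_{i\in\Z}\mid z\in Z\}\), and equals this set by minimality. Thus \(w\mapsto w_0\) conjugates \((X,\sigma)\) to \((Z,S)\), and carries \(\sub\) to \(\psi\). Every point of \(Z\) is uniquely of the form \(S^j\psi z\) with \(0\leq j<\kappa(z)\), which is recognisability. The converse implications were proved in Section \ref{sec:prereqs}.
\end{proof}

\subsection{The natural length function}

\begin{proof}[Proof of Theorem \ref{thm:flows}]
It remains to show that (1) implies (2), with the additional claims. Use the substitution just constructed, in the self-similar case. Its subshift is isomorphic to the chosen base \(S\), and \(\Phi_g=\Phi_*\). Define continuous functions on \(Z\) by
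\[
b=\sum_{n\geq0}\lambda^{-n-1}\,e\circ\psi^n,\qquad\ell=\tau+b\circ S-b .
\]
Note that \(\lambda b=e+b\circ\psi\). Since \(\Phi_*\) multiplies flow time by exactly \(\lambda\), for \(y\in Y\) we have
\[
(M\tau)(y)=\psi Sy-\psi y=\lambda\tau(y)+e(Sy)-e(y).
\]
By \eqref{eq:induced}, \(M(b\circ S-b)\) telescopes to \(b\circ\psi S-b\circ\psi\). Adding the two identities gives \(M\ell=\lambda\ell\) on a dense set, and hence on \(Z\).

The same telescoping shows that \(\|M^n\ell-M^n\tau\|\leq2\|b\|\). Therefore \(\ell=\lim_n\lambda^{-n}M^n\tau\geq0\). As \(\int\ell\,d\nu=\int\tau\,d\nu>0\), the function \(\ell\) is a NLF with inflation factor \(\lambda\), and it is strictly positive by primitivity. By Theorem \ref{thm:SPC}, \(T\) is strongly power convergent.

The roofs \(\ell\) and \(\tau\) are cohomologous, so \((y,t)\mapsto y+b(y)+t\) is an isomorphism from the tiling flow to \(\Omega\). It carries the inflation map to \(\Phi_*\), because
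\[
\Phi_*(y+b(y)+t)=\Phi_*y+e(y)+b(\psi y)+\lambda t=\psi y+b(\psi y)+\lambda t.\qedhere
\]
\end{proof}

\subsection{Examples, and discussion}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
In each case we apply Theorem \ref{thm:flows} to a suitable flow.

For (1), take the translation flow on the compact dual of the discrete group \(\Z[\lambda,\lambda^{-1}]\subset\R\). It is ergodic with the stated spectrum, and the automorphism dual to multiplication by \(\lambda\) is a self-similarity. For (2), the geodesic flow provides self-similarities of every positive ratio.

For (3), the horocycle flow has zero entropy and is loosely Bernoulli \cite{Rat78}. Any two loosely Bernoulli ergodic systems of zero entropy have isomorphic induced maps \cite{ORW82}. So, for the given \(S\), the horocycle flow is a special flow over some \(S_A\). Dividing the fibre over \(y\in A\) into \(n_A(y)\) equal parts exhibits it as a special flow over \(S\).

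For (4), let \(\R\) translate a family of independent Poisson processes with intensities \(\lambda^n\), \(n\in\Z\). This flow is ergodic, and dilating by \(\lambda\) and reindexing is a self-similarity. Cutting the line at the points of the process of intensity \(1\) gives independent, identically distributed pieces with a non-atomic law. So the return map to these points is the Bernoulli shift of infinite entropy.

For the last claim, let \((\varphi_t)\) be the special flow over \(S\) with roof \(1\), and let \(\Gamma\subset\R\) be its countable group of eigenvalues. If \(\lambda\) is transcendental over \(\Q(\Gamma)\), then the groups \(\lambda^n\Gamma\) are independent, so the product flow \(\prod_{n\in\Z}\varphi_{\lambda^nt}\) is ergodic. A shift of coordinates is a self-similarity. This flow is a special flow over \(S\times\prod_{n\neq0}\varphi_{\lambda^n}\), which has \(S\) as a factor.
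\end{proof}

\begin{remark}
The alphabet in Theorem \ref{thm:flows} cannot always be given an isolated point. Suppose that \(\sub\) is primitive, with a NLF and an isolated letter \(p\). All \(n\)-superwords have length comparable to \(r^n\), and for some \(n_0\) every \((n+n_0)\)-superword contains \(\sub^n(p)\). Put \(m=\lfloor\#\sub^n(p)/2\rfloor\). The set of \(w\in X\) whose origin lies among the first \(m\) letters of a copy of \(\sub^n(p)\) then has measure bounded away from zero as \(n\to\infty\). On this set, \(w_0\cdots w_{m-1}\) takes at most \(m\) values. By the Shannon--McMillan--Breiman Theorem the entropy is zero, which excludes Corollary \ref{cor:examples}(4).
\end{remark}

\begin{remark}
The condition \(\lambda>2\) gives \(\kappa\geq2\), and so ensures that every letter grows. We have not determined whether Theorem \ref{thm:flows} holds for \(1<\lambda\leq2\) without passing to a power. This does not affect Theorem \ref{thm:main}, or the class of flows that arise for some inflation factor.
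\end{remark}

\section{A universal primitive substitution on \(\N_\infty\)}\label{sec:universal}

As in Walton's example \cite[Section 4]{Wal26}, we will have \(\infty\mapsto0\,\infty\,\infty\). We also borrow his devices of slowing the letter \(0\) by a chain of images of length one, and of bounding its growth by a score. The new ingredient is a supply of large letters that store arbitrary data.

\subsection{The substitution}
Take letters \(a_1,\ldots,a_{18}\), called \textbf{symbols of class \(0\)}. For each \(n\geq1\), take \(2^{n4^{n+1}}\) further letters, the \textbf{symbols of class \(n\)}. List the symbols of positive class as \(b_1,b_2,\ldots\).

A word \(w\) of \(2^m\) symbols is \textbf{admissible} if, whenever a position holds a symbol of class \(n\), the word is constant on the dyadic interval of length \(2^{\min(m,n)}\) containing that position. Both halves of an admissible word are admissible. Introduce a letter \([w]\) for each admissible word with \(m\geq1\), and put \([w]=w\) when \(m=0\). These letters, the symbols and one more letter \(x\) are the \textbf{data letters}. Finally, take letters \(p_0=0,p_1,p_2,\ldots\).

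Let \(\A\cong\N_\infty\) be the one-point compactification of this countable set. With \(b_0=b_{-1}=x\), define
\[
\sub=\begin{cases}
x\mapsto0,\quad a_q\mapsto0\,x^{q+2},\quad b_j\mapsto0\,b_{j-1}\,b_{j-2},\\
[w'w'']\mapsto0\,[w']\,[w'']&\text{where }\#w'=\#w'',\\
p_j\mapsto p_{j+1}&\text{for }0\leq j<6,\\
p_{6+j}\mapsto0\,p_{7+j}\,c_j&\text{for }j\geq0,\\
\infty\mapsto0\,\infty\,\infty .
\end{cases}
\]
To specify the letters \(c_j\), give \(0\) the score \(s(0)=1\). Recursively, give each data letter the sum of the scores of the letters in its image. Let \((c_j)_{j\geq0}\) list every data letter at least once and finitely often, with \(s(c_j)\leq j+1\). Such a list is obtained from any enumeration starting with \(x\), by repeating each entry until the next one is allowed.

\begin{lemma}\label{lem:universal}
The map \(\sub\) is a primitive, recognisable substitution, and \(\#\sub^n(0)\leq(3/2)^n\) for all \(n\).
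\end{lemma}

\begin{proof}
An admissible word of length \(2^m\) is either constant or uses only symbols of class less than \(m\). So only finitely many admissible words have a given half. Hence each isolated letter other than \(0\) occurs in only finitely many images. All but finitely many images have length three and contain \(0\) exactly in their first position. So \(\sub\) is continuous at \(\infty\).

Every image begins with one of \(p_0,\ldots,p_6\), and contains no other occurrence of these letters. Distinct letters have distinct images; note here that \(b_{j-1}b_{j-2}\) is never admissible. So any bi-infinite word has at most one decomposition into images of letters, which gives recognisability.

Every image contains some \(p_j\), and \(\sub(p_j)\) contains \(p_{j+1}\). So \(\sub^n(a)\) contains \(0\) for all \(a\in\A\) and \(n\geq8\). Each isolated letter occurs in some \(\sub^i(0)\), and the isolated letters are dense. Primitivity follows.

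Put \(s(p_j)=(3/2)^j\) for \(j\leq6\), and \(s(p_{6+j})=(3/2)^6+2j\). Extend \(s\) additively to words. Then
\[
s(\sub(p_{6+j}))\leq(3/2)^6+4+3j\leq\tfrac32\,s(p_{6+j}),
\]
and \(s(\sub(a))\leq\frac32s(a)\) is immediate for the other isolated letters. All scores are at least \(1\), so \(\#\sub^n(0)\leq s(\sub^n(0))\leq(3/2)^n\).
\end{proof}

\subsection{Embedding an ergodic system}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Let \((Y,\nu,S)\) be an ergodic system. We construct an equivariant Borel injection of a conull subset of \(Y\) into \(X\). The image of \(\nu\) is then the required measure.

\emph{A dyadic hierarchy.} Start with single points as \(0\)-blocks. Given the \(n\)-blocks, apply the Rokhlin Lemma to the return map on their first points. This pairs consecutive \(n\)-blocks into \((n+1)\)-blocks, discarding unpaired blocks of total measure less than \(2^{-n-2}\). The points that are never discarded have measure greater than \(\frac12\), and their return map has the dyadic odometer as a factor.

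Keeping only the first points of blocks of a suitable level, we obtain a set \(A\) with \(8\leq1/\nu(A)<16\), and a map \(z\colon A\to\Z_2\) to the \(2\)-adic integers with \(z\circ S_A=z+1\). Measures on \(A\) will be normalised, so \(z\) is Haar distributed. From now on, an \emph{\(n\)-block} is a run of \(2^n\) consecutive points of an \(S_A\)-orbit that starts where \(2^n\) divides \(z\). Let \(v(y)\) be the \(2\)-adic valuation of \(z(y)\), and put
\[
P(y)=\sub^{v(y)}(0)\,\sub^{v(y)-1}(0)\cdots\sub(0),
\]
which is empty if \(v(y)=0\). By Lemma \ref{lem:universal}, \(\#P\) has mean at most \(\sum_{j\geq1}(3/4)^j=3\).

\emph{Storing the data.} The \emph{class} of \(y\in A\) is the largest \(n\geq1\) for which \(z(y)\bmod4^{n+1}\) lies in \([0,2^n)\), or \(0\) if there is none. The \(n\)th condition has measure \(2^{-n-2}\). So the class is almost everywhere finite, and class \(0\) has measure at least \(\frac34\). The points of class \(n\) form a union of \(n\)-blocks.

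Choose Borel sets \(E_1,E_2,\ldots\) separating the points of \(A\). If \(y\) has class \(n\geq1\), the indicators of \(E_1,\ldots,E_n\) on the \((2n+2)\)-block of \(y\) form a string of \(n4^{n+1}\) bits. Let \(u(y)\) be the symbol of class \(n\) corresponding to this string under a fixed bijection, and put \(q(y)=0\). If \(y\) has class \(0\), let \(u(y)=a_{q(y)}\), with \(q(y)\in\{1,\ldots,18\}\) still to be chosen. Whatever this choice, \(u\) spells an admissible word along every block. Put
\[
W(y)=P(y)\,\sub(u(y)),\qquad\text{so that}\qquad\#W=\#P+3+q .
\]

\emph{Adjusting the lengths.} By Kac's Formula, the integer-valued function \(n_A-\#P-3\) has mean in \([2,13]\). This lies strictly between \(1\) and \(18\) times the measure of class \(0\). By the Ergodic Theorem, there are \(m_0\) and a set of positive measure such that every \(S_A\)-orbit segment starting in this set, of length at least \(m_0\), has the following property: the sum of \(n_A-\#P-3\) over it lies between \(1\) and \(18\) times its number of points of class \(0\).

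Take a subset \(A'\) of positive measure with \(S_A\)-return times at least \(m_0\). On each return segment to \(A'\), choose the lexicographically least values of \(q\) for which the sums of \(\#W\) and \(n_A\) agree. The towers over \(S_A\) with heights \(\#W\) and \(n_A\) are then towers over \(S_{A'}\) with the same height function. The second tower is \(S\), so the first is isomorphic to \(S\).

\emph{The embedding.} Send the point \((y,j)\) of the first tower, where \(0\leq j<\#W(y)\), to
\[
\sigma^j\big(\cdots W(S_A^{-1}y)\,.\,W(y)\,W(S_Ay)\cdots\big).
\]
This map is equivariant. If \(u\) spells \(w\) along an \(m\)-block, then induction on \(m\) shows that \(\sub^{m+1}([w])\) is the concatenation of the words \(W\) along that block, with the first prefix \(P\) shortened to \(\sub^m(0)\cdots\sub(0)\). Almost surely \(z(y)\notin\Z\), so every finite orbit segment lies in some block and avoids its first point. The displayed word therefore belongs to \(X\).

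To prove injectivity, fix \(n\geq1\). The displayed word is a shift of the image under \(\sub^n\) of the concatenation of the words
\[
\sub^{v-n}(0)\cdots\sub(0)\,0\,[w],
\]
one for each \((n-1)\)-block. Here \(w\) is the word of the block, \(v\) is the valuation at its first point, and the prefix before \([w]\) is empty if \(v=n-1\). By the proof of Lemma \ref{lem:universal}, these decompositions are determined by the displayed word alone.

At level \(n=1\), the letters \(u(S_A^iy)\) are exactly those which are not \(0\) and do not descend from a \(0\) at a higher level. So the word determines these letters and their positions. It hence determines \(j\) and the lengths of the prefixes \(P\), and therefore the valuations and the blocks. For each \(n\), the first point of the \((2n+2)\)-block of \(y\) has class at least \(n\), and its symbol records whether \(y\in E_n\). The word thus determines \((y,j)\), as required.
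\end{proof}

\end{document}
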